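\documentclass{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tm}{\mathtt m}
\newcommand{\mach}{\mathcal M}
\newcommand{\aut}{\mathcal A}
\newcommand{\trans}{\mathcal T}

\begin{document}

\title{Undecidability of star height for sequential transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The star height of a rational language is the least nesting depth of Kleene
stars in an expression that denotes it. By a theorem of Hashiguchi it is
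computable. The same measure applies to rational transductions, which are
denoted by expressions over pairs of words.

We show that Hashiguchi's theorem fails for transductions, already for those
computed by complete deterministic transducers with binary input and unary
output. For every fixed $h\geq 1$, it is undecidable whether such a
transduction has star height at most $h$. Moreover, no algorithm separates
star height one from star height greater than $h$, and the length of a
shortest expression of height one has no computable bound.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{table}[b]
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Equivalence & Star height at most $h$, for $h\geq1$\\ \midrule
\emph{Languages} & & \\
rational word languages & decidable & decidable~\cite{Has88,Kir05}\\
regular tree languages & decidable & decidable~\cite{CL08}\\ \midrule
\emph{Functions and relations} & & \\
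sequential transductions & decidable & \underline{undecidable}\\
rational transductions & decidable~\cite{Sch75,BH77} & \underline{undecidable}\\
rational relations & undecidable~\cite{FR68} & undecidable \emph{a fortiori}\\
\bottomrule
\end{tabular}
\medskip
\caption{Equivalence and star height. The underlined entries are proved here.}
\label{table}
\end{table}

\subsection*{Star height of rational languages}
A rational language is denoted by many expressions, and these may nest the
Kleene star to different depths. The least depth is the \emph{star height} of
the language. Eggan~\cite{Egg63} introduced this measure, related it to the
\emph{cycle rank} of automata, and asked whether it can be computed. The
resulting hierarchy is infinite, even over two letters~\cite{DS66}. Eggan's
question was answered positively after twenty-five years by
Hashiguchi~\cite{Has88}. Kirsten~\cite{Kir05} gave an algorithm of elementary
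complexity, by reduction to a limitedness problem for automata with counters,
and Boja\'nczyk~\cite{Boj15} gave a short solution of that problem using
games. Colcombet and L\"oding~\cite{CL08} extended the result to finite trees.

\subsection*{From languages to transductions}
Rational expressions make sense over any monoid. Over a product of two free
monoids they denote the relations realized by finite transducers, so Eggan's
question can be asked for these as well. For arbitrary rational relations
little can be hoped for, since equivalence is already
undecidable~\cite{FR68}, even with a unary output alphabet~\cite{Iba78}.

The rational relations that are functions, called \emph{rational
transductions} below, behave much more like languages. Their equivalence is
decidable~\cite{Sch75,BH77} and they have canonical machines~\cite{RS91}.
Closest to languages are the \emph{sequential} transductions. They are
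computed by deterministic automata with outputs, which can be minimized like
ordinary automata~\cite{Cho03}. One might therefore expect the star height of
a transduction to be computable. As far as we know, the question had not been
settled for either class.

\subsection*{Contributions}
We answer it negatively for both (see Table~\ref{table}). From a two-counter
machine and an integer $h\geq1$ we build a total sequential transduction with
binary input and unary output. Its star height is $1$ if the machine halts and
greater than $h$ if it does not (Theorem~\ref{thm:main}). Hence having star
height at most $h$ is $\Sigma^0_1$-complete for every $h\geq1$, star height
cannot be approximated, and there is no computable bound on the length of a
shortest expression of height one (Corollary~\ref{cor:main}). Neither the
height nor the two alphabets can be made smaller (Remark~\ref{rem:optimal}).

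The idea is as follows. An expression of small height cannot describe exactly
the paths of a highly connected graph: it has to admit some broken paths too.
It has some choice as to where breaks may occur. We force it to change this
choice somewhere along a path, and we let the output depend on the place where
the change happens. Since the outputs of disjoint loops add up, that place has
to satisfy a linear equation. The equation locates an error in an encoded
computation of the machine.

\subsection*{Comparison with previous work}
The closest results are those of Hashiguchi and Kirsten, which cover the case
of an empty output alphabet. As in~\cite{Kir05,Boj15}, we view an upper bound
on star height as a covering of all words by expressions of bounded size. Our
lower bound starts from Eggan's cycle rank, and Lemma~\ref{lem:colour} is a
variant of the witness-word arguments of~\cite{DS66,McN67}. Two classical
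devices from undecidability proofs also appear. Consistency conditions are
checked at staggered positions, as in~\cite{Har67}, and weights are used to
expose errors in the run of a counter machine, as in~\cite{ABK11}. In those
reductions the difficulty lies in an emptiness or universality problem. Here
the correctness of any given expression is decidable, and only the existence
of a correct expression of small height is not.

Apart from the undecidability of halting for two-counter machines, the proof
of Theorem~\ref{thm:main} is self-contained.

\tableofcontents

\section{Rational transductions and star height}

\subsection{Rational transductions}

\subsubsection{Expressions}
We write $\epsilon$ for the empty word, $|w|$ for the length of $w$, and
$|w|_B$ for the number of its letters that belong to a set $B$. Our outputs
are unary, and we identify a unary word with its length. A \emph{relation} is
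thus a subset of the monoid $\Sigma^*\times\N$, with product
$(u,k)(v,l)=(uv,k+l)$. A \emph{transduction} is a partial function from
$\Sigma^*$ to $\N$, identified with its graph. The definitions of this section
extend in the obvious way to larger output alphabets.

\emph{Rational expressions} are built from finite relations by union, product
and star. The \emph{height} of an expression is its nesting depth of stars.
The \emph{star height} $\sh(R)$ of a rational relation $R$ is the least height
of an expression denoting it, and likewise for languages.

Finite unions, products and images under monoid morphisms preserve the
property of having star height at most $h$. In particular, if
$K\subseteq\Sigma^*$ has star height at most $h$ and $\mu:\Sigma^*\to\N$ is a
morphism, then $\{(w,\mu(w))\mid w\in K\}$ has star height at most $h$.

\subsubsection{Transducers}
A \emph{transducer} is a finite directed graph with sets of initial and final
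vertices. Its vertices are called states. Its edges are called transitions and
are labelled in $(\Sigma\cup\{\epsilon\})\times\N$. A \emph{run} is a walk in
this graph, and the product of its labels gives its \emph{input} and its
\emph{output}. A run is \emph{accepting} if it leads from an initial state to
a final state. The transducer \emph{realizes} the set of input-output pairs of
its accepting runs.

A transducer is \emph{sequential} if it has one initial state, no transition
with input $\epsilon$, exactly one transition for each source state and input
letter, and only final states. It then realizes a total function, which we
call a \emph{sequential transduction}. More liberal definitions allow partial
domains and final outputs. Our undecidability results apply to them
\emph{a fortiori}.

\subsection{Cycle rank}

\subsubsection{From expressions to transducers}
A finite directed graph has \emph{rank at most $0$} if it has no cycle, where
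a self-loop counts as a cycle. It has \emph{rank at most $h+1$} if every
strongly connected component $C$ contains a vertex $s$ such that the graph
induced by $C\setminus\{s\}$ has rank at most $h$. By induction on $h$, every
subgraph of a graph of rank at most $h$ has rank at most $h$. It follows that
rank at most $h$ implies rank at most $h+1$.

\begin{lem}[Eggan~\cite{Egg63}]\label{lem:eggan}
If $\sh(R)\leq h$, then $R$ is realized by a transducer of rank at most $h$.
\end{lem}

\begin{proof}
We use induction on an expression. A finite relation has an acyclic
transducer. For a union, take the disjoint union of two transducers. For a
product, link the final states of the first to the initial states of the
second by transitions labelled $(\epsilon,0)$. Neither construction creates a
cycle. For a star, add one state, make it the only initial and final state,
and link it to the old initial states and from the old final states by
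transitions labelled $(\epsilon,0)$. Deleting this state gives back the old
graph, so the rank grows by at most one.
\end{proof}

\subsubsection{Coloured walks}
A \emph{stretching} of a word $z_1\cdots z_m$ is a word of
$z_1^+\cdots z_m^+$. We consider walks $p_0p_1\cdots p_l$ in which every
position $0,\ldots,l$ is given a colour. A \emph{conflict} is a pair of
positions with the same vertex and different colours. The next lemma says that
a graph of rank at most $h$ cannot keep track of $h+1$ colours.

\begin{lem}\label{lem:colour}
Let $h\geq0$ and $N\geq1$, and let $U$ be a set of $h+1$ colours. There is a
word $z\in U^+$ with the following property. In any graph with at most $N$
vertices and rank at most $h$, every walk whose sequence of colours is a
stretching of $z$ has a conflict.
\end{lem}

\begin{proof}
For $h=0$, take $z$ of length $N+1$. An acyclic graph with at most $N$
vertices has no walk with that many positions.

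Let $h\geq1$. For $u\in U$, let $z^{(u)}$ be the word given by induction for
$h-1$, $N$ and $U\setminus\{u\}$. Let $y$ be the concatenation of all the
words $z^{(u)}$, and let $z=y^N$. Suppose that a walk coloured by a stretching
of $z$ has no conflict. Its positions split into $N$ intervals, each coloured
by a stretching of $y$. A walk changes strongly connected component at most
$N-1$ times, so one of these intervals stays in a single component $C$.

Choose $s\in C$ such that $C\setminus\{s\}$ has rank at most $h-1$. As there
is no conflict, there is a colour $u$ such that every occurrence of $s$ has
colour $u$. The part of our interval that corresponds to $z^{(u)}$ does not
use the colour $u$, so it is a walk in $C\setminus\{s\}$. By the choice of
$z^{(u)}$ it has a conflict, a contradiction.
\end{proof}

\section{From counter machines to transductions}\label{sec:construction}

We fix a two-counter machine $\mach$ and an integer $h\geq1$. In this section
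we define a partial transduction $f$ over an alphabet that depends on $\mach$
and $h$. Its star height is studied in Section~\ref{sec:height}, and it is
turned into a sequential transduction over two letters in
Section~\ref{sec:main}.

\subsection{Counter machines}

A two-counter machine has finitely many labels, one of which is the initial
label $q_0$. Each label $\ell$ carries one command, of one of the following
forms, where $c$ is one of the two counters:
\begin{itemize}
\item increment $c$ and go to $\ell'$;
\item if $c=0$ go to $\ell'$, otherwise decrement $c$ and go to $\ell''$;
\item halt.
\end{itemize}
Both counters start at $0$. The set of machines that halt is
$\Sigma^0_1$-complete~\cite{Min67}.

We represent $\mach$ by a graph with vertex set $Q$ and edge set $\Gamma$. Its
edges are called \emph{instructions}. Every label is a vertex. An increment
gives an instruction $\ell\to\ell'$ with effect $+1$ on $c$. A test gives two
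new vertices $\ell^0,\ell^+$ and four instructions
\[
\ell\to\ell^0\to\ell',\qquad \ell\to\ell^+\to\ell'',
\]
where $\ell\to\ell^+$ has effect $-1$ on $c$. Finally, we add a vertex $q_f$
and an instruction from every other vertex to $q_f$. All effects not mentioned
are $0$.

For $q\in Q$ we define a morphism $D_q:\Gamma^*\to\mathbb Z$, with values in
$\{-1,0,1\}$ on single instructions.
\begin{itemize}
\item If $q$ is a label, then $D_q=0$.
\item If $\ell$ tests $c$, then $D_{\ell^0}(\pi)$ is the total effect of $\pi$
on $c$, and $D_{\ell^+}=-D_{\ell^0}$.
\item $D_{q_f}(\pi)=|\pi|$.
\end{itemize}
Let $\gamma_1\cdots\gamma_n$ be a path from $q_0$, with vertices
$q_0,q_1,\ldots,q_n$. Its \emph{defects} are the integers
\[
\delta_j=D_{q_j}(\gamma_1\cdots\gamma_j)\qquad(0\leq j\leq n).
\]

\begin{lem}\label{lem:machine}
\leavevmode
\begin{enumerate}
\item If $\mach$ halts, there is an integer $M$ such that every path from
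$q_0$ to $q_f$ has an index $j$ with $1\leq j\leq M$ and
$1\leq\delta_j\leq M$.
\item If $\mach$ does not halt, then for every $n\geq1$ there is a path of
length $n$ from $q_0$ to $q_f$ with $\delta_j\leq0$ for all $j<n$, and
$\delta_n=n$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a path from $q_0$ \emph{safe} if all its defects are at most $0$. A path
that reaches $q_f$ is not safe. Consider a safe path that ends at a label
$\ell$ testing $c$, and whose total effect on $c$ is $v\geq0$. It stays safe
when extended to $\ell^0$ exactly if $v=0$, and when extended to $\ell^+$
exactly if $v\geq1$. By induction on their length, the safe paths are
therefore the finite prefixes of the computation of $\mach$.

If $\mach$ halts, let $M$ exceed the length of every safe path. Given a path
to $q_f$, take the least $j$ with $\delta_j\geq1$. Then $1\leq j\leq M$ and
$\delta_j\leq j$. If $\mach$ does not halt, extend the safe path of length
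$n-1$ by the instruction that leads to $q_f$.
\end{proof}

\subsection{Paths, breaks and traces}

\subsubsection{The input alphabet}
Let $U=\{0,\ldots,h\}$. We consider a second graph, with vertex set
$Q\times U\times U$. In a vertex $(q,u,v)$, we call $u$ the \emph{outer
colour} and $v$ the \emph{inner colour}. The alphabet $\Sigma$ is the set of
edges of this graph. They are of three disjoint kinds:
\begin{itemize}
\item an \emph{inner letter} $(q,u,v)\to(q,u,v')$ for all $q,u,v,v'$;
\item a \emph{tick} $(q,u,0)\to(q,u',0)$ for all $q,u,u'$;
\item for each instruction $\gamma$ from $p$ to $q$, an edge
$(q,1,0)\to(p,0,0)$, which we identify with $\gamma$.
\end{itemize}
Note that instructions are traversed backwards. Let $\mu(w)$ be the number of
ticks and instructions in $w\in\Sigma^*$, and let $P\subseteq\Sigma^3$ be the
set of paths of length three.

A word is \emph{perfect} if it is a path from $(q_f,0,0)$ to $(q_0,1,0)$ whose
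length is a multiple of $3$. A perfect word has a unique factorization
\begin{equation}\label{eq:stages}
w=s_n\,\gamma_n\,s_{n-1}\cdots s_1\,\gamma_1\,s_0
\end{equation}
in which the $\gamma_j$ are instructions and the words $s_j$, called
\emph{stages}, contain none. Then $\gamma_1\cdots\gamma_n$ is a path from
$q_0$ to $q_f$ in the graph of $\mach$, say with vertices $q_0,\ldots,q_n$.
The stage $s_j$ leads from $(q_j,0,0)$ to $(q_j,1,0)$, so it contains at least
one tick. Its ticks cut it into possibly empty words of inner letters, called
\emph{blocks}.

\subsubsection{Breaks and traces}
An arbitrary word $w=e_1\cdots e_m$ over $\Sigma$ has a \emph{break} at $i$,
where $1\leq i<m$, if the target of $e_i$ differs from the source of
$e_{i+1}$. The break is \emph{minor} if these two vertices differ only in
their inner colour, and \emph{major} otherwise. It is \emph{visible} if
$i\not\equiv0\pmod3$.

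We introduce the alphabets
\[
T=\{t_q\mid q\in Q\},\qquad S=T\cup\Gamma,\qquad \Omega=S\cup\{\ta,\tb,\tm\}.
\]
The \emph{trace} $\tr(w)\in\Omega^*$ is obtained by scanning the letters and
breaks of $w$ from left to right and writing
\begin{itemize}
\item $t_q$ for a tick whose endpoints have first component $q$;
\item $\gamma$ for an instruction $\gamma$;
\item $\ta$ for a minor break at a position $i\equiv1\pmod 3$;
\item $\tb$ for a minor break at a position $i\equiv2\pmod 3$;
\item $\tm$ for a visible major break.
\end{itemize}
Inner letters and invisible breaks leave no symbol. Thus
$|\tr(w)|_S=\mu(w)$, and $\tr(w)\in S^*$ if and only if $w$ has no visible
break. Since breaks at multiples of $3$ are invisible,
\begin{equation}\label{eq:morphism}
\tr(c_1\cdots c_k)=\tr(c_1)\cdots\tr(c_k)
\qquad\text{for } c_1,\ldots,c_k\in\Sigma^3.
\end{equation}

\begin{exa}
Let $w=e_1\cdots e_6$, where $e_3$ is a tick with first component $q$ and the
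other letters are inner. Suppose that $w$ has minor breaks at $1$ and $5$, a
major break at $3$, and no other break. Then $\tr(w)=\ta\,t_q\,\tb$.
\end{exa}

\subsection{The transduction}

The set of \emph{forbidden traces} is
\[
F=\tb S^*\ \cup\ S^*\ta\ \cup\ S^*\ta\,\Gamma\,\tb\,S^*
\ \cup\ S^*\ta\,T\,\tb\,T^*\tm\,S^*.
\]
A word $x\in\Omega^*$ is a \emph{test} if, for some $q\in Q$ and
$y\in\Omega^*$,
\[
x\in S^*\,\tm\,T^*\,\ta\,t_q\,\tb\,y .
\]
The displayed symbols $\tm,\ta,\tb$ are the first three symbols of $x$ outside
$S$, so $q$ and $y$ are determined by $x$. Let $\tau(y)$ be the number of
symbols of $T$ in the longest prefix of $y$ that contains no instruction. We
extend $D_q$ to $\Omega^*$ by ignoring the symbols outside $\Gamma$. The
\emph{penalty} of the test $x$ is
\[
\pen(x)=1+\tau(y)-D_q(y).
\]
We set $\pen(x)=0$ if $x$ is not a test, and in all cases
\[
g(x)=|x|_S+\pen(x).
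\]
The transduction $f$ is defined by
\begin{align*}
\dom(f)&=\{w\mid w\text{ is perfect}\}\ \cup\
\{w\in(\Sigma^3)^*\mid \tr(w)\notin S^*\cup F\},\\
f(w)&=g(\tr(w))=\mu(w)+\pen(\tr(w)).
\end{align*}
In particular, $f(w)=\mu(w)$ when $w$ is perfect.

We now check that $g$ takes its values in $\N$, and that the imperfect words
of $\dom(f)$ need no nested stars. Call an automaton or a transducer
\emph{ordered} if no run returns to a state that it has left.

\begin{lem}\label{lem:ordered}
One can construct an ordered sequential transducer $\aut$ that realizes $g$,
and in which the state reached on $x$ determines whether $x\in S^*$ and
whether $x\in F$.
\end{lem}

\begin{proof}
Consider a language $B_0^*C_1B_1^*\cdots C_kB_k^*$, where the $B_i$ and $C_i$
are sets of symbols, the $B_i$ may be empty, and
$B_{i-1}\cap C_i=\varnothing$. It is recognized by an ordered complete
deterministic automaton with states $0,\ldots,k$ and a sink. The language
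$S^*$ and the four parts of $F$ have this form.

To compute the penalty, follow the pattern $S^*\tm\,T^*\ta\,T\,\tb$ in the
same way, remembering the symbol $t_q$ that follows $\ta$. The transition that
completes the pattern outputs $1$ and enters a state $(q,1)$. This state loops
on the symbols of $T$ with output $1$, and on $\ta,\tb,\tm$ with output $0$.
On an instruction $\gamma$ it moves to a state $(q,2)$ with output
$-D_q(\gamma)$. The state $(q,2)$ loops on every symbol, with output
$-D_q(\gamma)$ on an instruction $\gamma$. All other outputs are $0$. This
automaton is ordered, and the sum of its outputs on $x$ is $\pen(x)$. Its
outputs are at least $-1$, and they are negative only on instructions.

Take the product of these six automata, which is again ordered, and add $1$ to
the output of every transition that reads a symbol of $S$. All outputs are now
in $\N$, and their sum on $x$ is $g(x)$.
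\end{proof}

\begin{cor}\label{cor:easy}
Let $X=F$ or $X=\Omega^*\setminus(S^*\cup F)$. The relation
\[
\{(w,g(\tr(w)))\mid w\in(\Sigma^3)^*,\ \tr(w)\in X\}
\]
has star height at most $1$.
\end{cor}

\begin{proof}
For states $p,p'$ of $\aut$, let $R_{p,p'}$ be the finite set of pairs $(c,k)$
such that $c\in\Sigma^3$ and $\aut$ goes from $p$ to $p'$ on $\tr(c)$ with
output $k$. By~\eqref{eq:morphism}, and because $\aut$ is ordered, the
relation is the finite union of the products
\[
R_{p_0,p_0}^*\,R_{p_0,p_1}\,R_{p_1,p_1}^*\cdots R_{p_{l-1},p_l}\,R_{p_l,p_l}^*
\]
in which $p_0,\ldots,p_l$ are distinct, $p_0$ is initial, and $p_l$ is reached
on a word of $X$.
\end{proof}

\section{Star height of the transduction}\label{sec:height}

By Corollary~\ref{cor:easy}, only the perfect words can make the star height
of $f$ exceed one. We first show that they can be covered at height one when
$\mach$ halts. We then show that they cannot be covered at height $h$ when it
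does not.

\subsection{The halting case}

\subsubsection{Relaxations}
Let $w$ be a perfect word and let $u$ be a factor of $w$ preceded by $i$
letters. Let $B\subseteq\Sigma$ contain the letters of $u$, and let
$\theta\in\{1,2\}$. We define a language called the
\emph{$\theta$-relaxation of $u$ over $B$}. If $|u|\leq3$, it is $\{u\}$.
Otherwise, write $u=u_1u_2u_3$ with
\[
1\leq|u_1|,|u_3|\leq3,\qquad i+|u_1|\equiv\theta \pmod 3,
\qquad |u_2|\equiv0\pmod 3.
\]
The relaxation is then $u_1\,(P\cap B^3)^*\,u_3$. There are only finitely many
relaxations in all, and each has star height at most $1$. The relaxation of
$u$ contains $u$. Each of its words has the same first letter, the same last
letter and the same length modulo $3$ as $u$.

Suppose that we cut $w$ into factors, relax each of them, and take the product
$K$ of the relaxations. Then $w\in K$, and every $w'\in K$ has the following
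properties.
\begin{enumerate}
\item[(R1)] Its length is a multiple of $3$, and it has the same first and
last letters as $w$.
\item[(R2)] Each of its breaks lies strictly inside one of the relaxed
factors. If that factor comes from a $\theta$-relaxation, the position of the
break is congruent to $\theta$ modulo $3$.
\end{enumerate}
In particular, all breaks of $w'$ are visible, and $w'$ is perfect if it has
no break.

\subsubsection{Covering the perfect words}

\begin{prop}\label{prop:upper}
If $\mach$ halts, then $\sh(f)\leq1$.
\end{prop}

\begin{proof}
Let $M$ be given by Lemma~\ref{lem:machine}(1). We claim that every perfect
word $w$ belongs to a product $K$ of at most $4M+3$ relaxations such that
$K\subseteq\dom(f)$ and $f$ coincides with $\mu$ on $K$. There are finitely
many such products. So the claim gives a relation of star height at most $1$
that is contained in $f$ and whose domain contains all perfect words. Its
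union with the relation of Corollary~\ref{cor:easy} for
$X=\Omega^*\setminus(S^*\cup F)$ is $f$, which proves the proposition.

To prove the claim, write $w$ as in~\eqref{eq:stages}. Choose $j$ with
$1\leq j\leq M$ and $1\leq\delta_j\leq M$, and let $k=\delta_j$ and $q=q_j$.
We select a tick $e$ of the stage $s_j$, and relax the part of $w$ before $e$,
according to two cases.
\begin{itemize}
\item \emph{Long case: $s_j$ has at least $k$ ticks.} Let $e$ be its $k$th
tick from the right. The whole prefix of $w$ before $e$ is one factor, which
we $1$-relax over $\Sigma$.
\item \emph{Short case: $s_j$ has fewer than $k$ ticks.} Let $e$ be its first
tick. The prefix of $w$ before $s_j$ is one factor, which we $1$-relax over
$\Sigma$. The first block of $s_j$ is another factor, which we $1$-relax.
\end{itemize}
In both cases the rest of $w$ is treated as follows.
\begin{itemize}
\item The tick $e$, the later ticks of $s_j$, and the instructions
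$\gamma_j,\ldots,\gamma_1$ are factors of length one.
\item Each block of $s_j$ after $e$ is a factor, which we $2$-relax.
\item Each of the stages $s_{j-1},\ldots,s_0$ is a factor, which we $2$-relax
over $\Sigma\setminus\Gamma$.
\end{itemize}
A block of outer colour $u$ is always relaxed over the set of inner letters
$(q,u,v)\to(q,u,v')$ with $v,v'\in U$, so that its relaxation has only minor
breaks. There are at most $3+2k+2j\leq 4M+3$ factors.

Let $K$ be the product of the relaxations and let $w'\in K$. If $w'$ has no
break, it is perfect and $f(w')=\mu(w')$. Suppose that it has a break. Then
$\tr(w')\notin S^*$, and by (R2)
\[
\tr(w')=x\;t_q\;y\;\gamma_j\;y',
\]
where the displayed $t_q$ comes from $e$, the word $x$ contains no $\tb$, the
word $y$ belongs to $\{\tb,t_q\}^*$, and $y'$ contains no $\ta$. The
instructions in $y'$ are $\gamma_{j-1},\ldots,\gamma_1$.

Every $\ta$ is to the left of the displayed $t_q$, and every $\tb$ is to its
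right. Hence the trace neither begins with $\tb$ nor ends with $\ta$, and any
factor in $\ta S\tb$ is centred on the displayed $t_q$. So there is no factor
in $\ta\,\Gamma\,\tb$. There is none in $\ta\,T\,\tb\,T^*\tm$ either, because
$y$ contains no $\tm$ and is followed by an instruction. Thus
$\tr(w')\notin F$, and $w'\in\dom(f)$.

It remains to see that the penalty is $0$. We may assume that the trace is a
test, so that $x\in S^*\tm\,T^*\ta$ and $y$ begins with $\tb$. In the short
case, the first factor is empty or ends with an instruction, and relaxation
preserves last letters. Hence $x\in\ta^*\cup\Omega^*\Gamma\ta^*$, which is
incompatible with $x\in S^*\tm\,T^*\ta$. So we are in the long case. There $y$
contains exactly $k-1$ symbols $t_q$, and
\[
\pen(\tr(w'))=1+(k-1)-D_q(\gamma_j\cdots\gamma_1)=k-\delta_j=0.\qedhere
\]
\end{proof}

\subsection{The non-halting case}

We show that a transducer of small rank must behave like the expressions
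above. It must allow the symbol $\ta$ near the beginning of a perfect word and
the symbol $\tb$ near its end. It can pass from one to the other only in a
stage whose defect is positive and bounded in terms of its number of states.

\begin{prop}\label{prop:lower}
If $\mach$ does not halt, then no transducer of rank at most $h$ realizes $f$.
\end{prop}

\begin{proof}
Suppose that $\trans$ realizes $f$, has $N$ states, and has rank at most $h$.
Let $z\in U^+$ be given by Lemma~\ref{lem:colour} for $h$ and $N$.

\medskip\noindent\emph{Step 1: a perfect word.}
Let $L=2|z|+2$ and $n=L+1$. Let $\gamma_1\cdots\gamma_n$ be the path given by
Lemma~\ref{lem:machine}(2). Its defects satisfy
\begin{equation}\label{eq:defects}
\delta_j\notin\{1,\ldots,L\}\qquad(0\leq j\leq n).
\end{equation}
We define a perfect word $w$ of the form~\eqref{eq:stages} with these
instructions. In every stage, the outer colours of the successive blocks spell
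the word $0\,z\,0\,z\,1$, so every stage has $L$ ticks. In every block, the
inner colours of the successive vertices spell $0\,z\,0$. Finally, we append
at most two inner self-loops to the last block of $w$, so that $|w|$ is a
multiple of $3$.

Fix an accepting run $\rho$ of $\trans$ with input $w$. To each position of
$\rho$ we attach the vertex of the path $w$ that is reached after the letters
read so far. In this way each position has an inner and an outer colour.

\medskip\noindent\emph{Step 2: loops.}
Consider a block, and the positions of $\rho$ attached to those of its
vertices that spell $z$. These positions are consecutive, and their inner
colours form a stretching of $z$. By Lemma~\ref{lem:colour}, two of them have
the same state and different inner colours. Fix such a pair and call the part
of $\rho$ between them the \emph{minor loop} of the block. Removing this loop
from $\rho$ creates exactly one break in the input. The break is minor, and
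the first and last letters of the block remain.

Next consider one of the two displayed copies of $z$ in the word
$0\,z\,0\,z\,1$ of a stage, and the positions of $\rho$ attached to the
vertices of the corresponding $|z|$ blocks. Their outer colours form a
stretching of $z$. So two of them have the same state and different outer
colours, and we fix the loop between them as the \emph{major loop} of this
copy. Removing it creates exactly one break, which is major. It deletes no
instruction, and the two ticks that surround these $|z|$ blocks remain.

Removing pairwise disjoint loops from $\rho$ yields an accepting run. Its
input therefore lies in $\dom(f)$, and its output is the value of $f$ on that
input. Apply this to a single minor or major loop. The new input has length
divisible by $3$, hence so does the input of the loop. The new input is not
perfect, so its only break is visible. Consequently each major loop
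contributes the symbol $\tm$ to the trace when removed. Each minor loop
contributes $\ta$ or $\tb$, and we call this symbol the \emph{type} of its
block. Since removals shift positions by multiples of $3$, a loop contributes
the same symbol when other loops, disjoint from it, are removed as well.

\medskip\noindent\emph{Step 3: a change of type.}
The first block of $w$ has type $\ta$, because $\tb S^*\subseteq F$. The last
block has type $\tb$, because $S^*\ta\subseteq F$. So there are two
consecutive blocks of $w$, of types $\ta$ and $\tb$ in this order. Let
$\lambda_\ta$ and $\lambda_\tb$ be their minor loops, and let $e$ be the
letter between the two blocks.

If $e$ were an instruction, removing $\lambda_\ta$ and $\lambda_\tb$ would
give a trace in $S^*\ta\,\Gamma\,\tb\,S^*\subseteq F$. So $e$ is a tick of
some stage $s_j$. The two copies of $z$ in this stage are separated by a
block, so one of them contains neither of the two blocks next to $e$. Let
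$\lambda$ be its major loop. If $\lambda$ were to the right of $e$, removing
$\lambda_\ta$, $\lambda_\tb$ and $\lambda$ would give a trace in
$S^*\ta\,T\,\tb\,T^*\tm\,S^*\subseteq F$. So $\lambda$ is to the left of both
blocks.

\medskip\noindent\emph{Step 4: the penalty.}
Remove $\lambda$ from $\rho$, together with a subset of
$\{\lambda_\ta,\lambda_\tb\}$. This gives four accepting runs, with inputs
$w_\varnothing$, $w_\ta$, $w_\tb$ and $w_{\ta\tb}$. Removing a loop subtracts
its output from the output of the run, so
\[
f(w_\varnothing)+f(w_{\ta\tb})=f(w_\ta)+f(w_\tb).
\]
The same identity holds for the morphism $\mu$, hence also for the penalties
of the four traces. The traces of $w_\varnothing$, $w_\ta$ and $w_\tb$ have at
most two symbols outside $S$, so they are not tests. It follows that
$\pen(\tr(w_{\ta\tb}))=0$.

On the other hand, say that $e$ is the $k$th tick from the right in $s_j$, so
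that $1\leq k\leq L$. Then
\[
\tr(w_{\ta\tb})\in S^*\,\tm\,T^*\,\ta\,t_{q_j}\,\tb\,y,
\]
where $\tau(y)=k-1$ and the instructions in $y$ are
$\gamma_j,\ldots,\gamma_1$. This trace is a test with penalty $k-\delta_j$.
Therefore $\delta_j=k$, which contradicts~\eqref{eq:defects}.
\end{proof}

\section{Undecidability for sequential transductions}\label{sec:main}

The transduction $f$ is partial and its alphabet is large. We now encode its
letters in binary, and record membership in its domain in the output modulo
$3$. The main theorem follows.

\subsection{A total transduction over two letters}

Write $\Sigma=\{\sigma_1,\ldots,\sigma_r\}$, and let
$\kappa:\Sigma^*\to\{0,1\}^*$ be the morphism with
$\kappa(\sigma_i)=0^{i-1}\,1\,0^{r-i}$. The words of $\kappa(\Sigma^3)$ have
length $3r$, and the word $\#=0^{3r}$ is not among them. Let $Y$ be the set of
binary words with no prefix in $\kappa(\Sigma^3)$. Every binary word can be
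written in a unique way as $\kappa(w)\,y$, with $w\in(\Sigma^3)^*$ and
$y\in Y$. We set
\[
\widehat f(\kappa(w)\,y)=3\,g(\tr(w))+
\begin{cases}
1&\text{if }w\in\dom(f)\text{ and }y=\#,\\
3&\text{if }w\in\dom(f)\text{ and }y\in\#\{0,1\}^+,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:sequential}
A sequential transducer for $\widehat f$ can be computed from $\mach$ and $h$.
\end{lem}

\begin{proof}
The transducer reads its input in groups of $3r$ bits. When a group equals
$\kappa(c)$ with $c\in\Sigma^3$, it advances $\aut$ on $\tr(c)$ and emits
three times the output of $\aut$. It also advances on $c$ a deterministic
automaton for the perfect words. By Lemma~\ref{lem:ordered}
and~\eqref{eq:morphism}, its state then tells whether the word decoded so far
is in $\dom(f)$.

At the first group that is not in $\kappa(\Sigma^3)$, the transducer stops
decoding. If this group is $\#$ and the decoded word is in $\dom(f)$, it emits
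$1$, and it emits $2$ on the next bit if there is one. All its other outputs
are $0$.
\end{proof}

\begin{lem}\label{lem:up}
If $\sh(f)\leq1$, then $\sh(\widehat f)\leq1$.
\end{lem}

\begin{proof}
We first show that the relation
\[
f_0=\{(w,g(\tr(w)))\mid w\in(\Sigma^3)^*\setminus\dom(f)\}
\]
has star height at most $1$. The words with trace in $F$ are handled by
Corollary~\ref{cor:easy}. The remaining words have trace in $S^*$ and are not
perfect. They are exactly the imperfect words of $P^*$, and they form the
language
\[
\{\epsilon\}\ \cup\ P_1P^*\ \cup\ P^*P_2\ \cup\ P^*P_3P^*.
\]
Here $P_1$ consists of the paths in $P$ that do not start at $(q_f,0,0)$,
$P_2$ of those that do not end at $(q_0,1,0)$, and $P_3$ of the words in $PP$
that are not paths. This language has star height at most $1$, and on it
$g(\tr(w))=\mu(w)$. So $\sh(f_0)\leq1$.

Let $G_0$ and $G_1$ be the images of $f_0$ and $f$ under the morphism
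$(w,k)\mapsto(\kappa(w),3k)$, and let $Y'=Y\setminus\#\{0,1\}^*$. Then
\[
\widehat f=G_0\,(Y\times\{0\})\ \cup\
G_1\Bigl((Y'\times\{0\})\cup\{(\#,1)\}\cup(\#\{0,1\}^+\times\{3\})\Bigr).
\]
Each of $Y$, $Y'$ and $\#\{0,1\}^+$ has the form $E\cup E'\{0,1\}^*$ with $E$
and $E'$ finite. So the right-hand side has star height at most $1$.
\end{proof}

\begin{lem}\label{lem:down}
If $\widehat f$ is realized by a transducer of rank at most $h$, then so is
$f$.
\end{lem}

\begin{proof}
Let $\trans$ be such a transducer. Call an accepting run \emph{good} if its
output is congruent to $1$ modulo $3$. The input-output pairs of the good runs
are the pairs $(\kappa(w)\#,\,3f(w)+1)$ with $w\in\dom(f)$. No accepting run
has output congruent to $2$.

Suppose that two good runs pass through a state $s$, having emitted $k$ and
$k'$ so far. Exchanging their continuations gives two accepting runs, with
outputs congruent to $1+(k-k')$ and $1-(k-k')$. Neither is congruent to $2$,
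so $k\equiv k'\pmod 3$. Let $\alpha(s)\in\{0,1,2\}$ be this common residue.

Keep only the states and transitions that occur in good runs. Keep as initial
the states that begin a good run, and as final those that end one. Then
$\alpha$ is $0$ on initial states and $1$ on final states, and a transition
from $s$ to $s'$ with output $k$ satisfies
$\alpha(s)+k\equiv\alpha(s')\pmod3$. Hence the accepting runs of the
restricted transducer are exactly the good runs. Replace the output $k$ of
each transition by
\[
\bigl(\alpha(s)+k-\alpha(s')\bigr)/3.
\]
The numerator is a multiple of $3$ and is at least $-2$, so the new output is
in $\N$. The terms in $\alpha$ telescope along a run. The transducer therefore
now realizes $\{(\kappa(w)\#,f(w))\mid w\in\dom(f)\}$.

All accepted inputs have length divisible by $r$, and every state lies on an
accepting run. So the inputs of the runs from an initial state to a state $s$
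all have the same length $\varphi(s)\in\{0,\ldots,r-1\}$ modulo $r$. On the
transitions leaving $s$, replace the input $1$ by $\sigma_{\varphi(s)+1}$ and
the input $0$ by $\epsilon$. An accepting run that had input $\kappa(w)\#$ now
has input $w$, so the transducer realizes $f$. Its graph is a subgraph of that
of $\trans$, and thus has rank at most $h$.
\end{proof}

\subsection{Star height is not computable}

Putting the three previous lemmas together with Section~\ref{sec:height} gives
our main result.

\begin{thm}\label{thm:main}
Given a two-counter machine $\mach$ and an integer $h\geq1$, one can compute a
sequential transducer with binary input and unary output whose transduction
has star height $1$ if $\mach$ halts, and star height greater than $h$
otherwise.
\end{thm}

\begin{proof}
Take the transducer for $\widehat f$ given by Lemma~\ref{lem:sequential}. If
$\mach$ halts, then $\sh(\widehat f)\leq1$ by Proposition~\ref{prop:upper} and
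Lemma~\ref{lem:up}. Equality holds because the relation $\widehat f$ is
infinite. Conversely, if $\sh(\widehat f)\leq h$, then
Lemmas~\ref{lem:eggan} and~\ref{lem:down} give a transducer of rank at most
$h$ for $f$. By Proposition~\ref{prop:lower}, $\mach$ halts.
\end{proof}

\begin{cor}\label{cor:main}
The following statements hold for sequential transducers with binary input and
unary output. They also hold for arbitrary transducers that realize functions.
\begin{enumerate}
\item For every fixed $h\geq1$, deciding whether the transduction has star
height at most $h$ is $\Sigma^0_1$-complete.
\item Let $\beta:\N\to\N$ be any function. No algorithm returns, for every
transducer $\trans$, an integer between $s$ and $\beta(s)$, where $s$ is the
star height of the transduction of $\trans$.
\item No computable function of the size of the transducer bounds the length
of a shortest expression of height one for its transduction, whenever such an
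expression exists.
\end{enumerate}
\end{cor}

\begin{proof}
It is decidable whether a transducer realizes a function, and whether two
transducers that realize functions are equivalent~\cite{Sch75,BH77}. So one
can decide whether a given expression denotes a given rational transduction.
Enumerating the expressions of height at most $h$ shows that the problem in
(1) is in $\Sigma^0_1$, and Theorem~\ref{thm:main} shows that it is hard.

An algorithm as in (2), applied to the transducer of Theorem~\ref{thm:main}
with $h=\max(1,\beta(1))$, would return a value at most $h$ exactly when
$\mach$ halts. A bound as in (3) would leave finitely many expressions to
check, and would thus decide the problem in (1) for $h=1$.
\end{proof}

\begin{rem}\label{rem:optimal}
The parameters of Corollary~\ref{cor:main}(1) cannot be lowered. Star height
$0$ means finiteness, which is decidable. With an empty output alphabet, a
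transduction is just a language, and Hashiguchi's theorem applies. With a
unary input alphabet, the accessible part of a sequential transducer is a path
followed by a single cycle, so the star height is at most $1$.
\end{rem}

\section*{Conclusion}

Star height is computable for rational languages, but it can be neither
computed nor approximated once a deterministic automaton is given a unary
output. This holds although equivalence and state minimization remain
decidable for such machines.

Two restrictions escape our proof. First, the penalty is carried by the length
of the output, so the argument says nothing about length-preserving
transductions, such as those of Mealy machines. Second, the expressions built
in Proposition~\ref{prop:upper} are ambiguous, so we have not shown that the
least height of an \emph{unambiguous} expression is uncomputable. We leave
both questions open.

\end{document}
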